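\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\mathrm k}
\newcommand{\CO}{\mathcal O}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CT}{\mathcal T}
\newcommand{\WD}{\mathcal W}
\newcommand{\HM}{\mathcal{HM}}
\newcommand{\idm}{\mathfrak m}
\newcommand{\idp}{\mathfrak p}

\begin{document}
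\parindent0mm
\parskip3pt

\title{Horrocks-Mumford sheaves of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Horrocks-Mumford sheaves of Altmann, Hochenegger and Witt to arbitrary rank. Under a non-resonance condition, which holds for general coefficients, we decide their local freeness by colouring a graph. As an application, we show that a vector bundle of this kind on $\PP^n$ of rank at most $n-2$ either splits or is a twisted pullback of the Horrocks-Mumford bundle. For $n\geq5$, the least rank of a non-split one is exactly $2\lfloor n/2\rfloor$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}
A vector bundle on $\PP^n$ {\em splits} if it is a direct sum of line bundles. In characteristic zero, non-split bundles of rank at most $n-2$ are known only on $\PP^4$ and $\PP^5$, where the basic examples are due to Horrocks and Mumford~\cite{hm} and to Horrocks~\cite{horrocks}. Hartshorne conjectured that all rank two bundles split for $n\geq7$~\cite{hartshorne}. It is therefore natural to ask whether the Horrocks-Mumford bundle $\HM$ is the first member of a series in which rank and dimension grow together.

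Altmann, Hochenegger and Witt~\cite{WHM} found a description of $\HM$ which gives this question a precise form. Their computation of its Weil decoration exhibits $\HM$ as the subsheaf of $\CO(5)^2$ cut out by one linear condition along each coordinate hyperplane. Varying the divisor and the conditions, they obtained a class of reflexive rank two sheaves, which they studied further with computer algebra in~\cite{WHMtoric}.

The construction makes sense in any rank. Let $D=\sum_{i=1}^mH_i$ be a simple normal crossing divisor on $\PP^n$, $n\geq4$, and let $\CF=\bigoplus_{c=1}^r\CO(a_c)$. On each $H_i$ choose a row $\ell_i=(\ell_{i1},\ldots,\ell_{ir})$ of coprime forms with $\deg\ell_{ic}=b_i-a_c$. We call
\begin{equation}
\label{eq:Def}
\CE=\ker\Big(\CF\xrightarrow{\;(\ell_1,\ldots,\ell_m)\;}\bigoplus_{i=1}^m\CO_{H_i}(b_i)\Big)
\end{equation}
an {\em $\HM$-sheaf of rank $r$}. It is {\em non-resonant} if two rows $\ell_i$, $\ell_j$ are proportional on $H_i\cap H_j$ only when they have a single nonzero entry there. Any system of rows becomes non-resonant once its entries are multiplied by general constants (Proposition~\ref{prop:General}), and the rows of $\HM$ are non-resonant as they stand. Our main result says that this class contains no such series.

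\medskip

{\bf Theorem A (see~\ref{thm:Inner} and~\ref{thm:P4}).}
{\em Let $\CE$ be a locally free, non-resonant $\HM$-sheaf of rank $r\leq n-2$ on $\PP^n$. Then either $\CE$ splits, or $n=4$ and $\CE$ is a twist of $\pi^*\HM$ for a finite morphism $\pi\colon\PP^4\to\PP^4$.}

\medskip

The number and the degrees of the $H_i$ are arbitrary, and the $\ell_{ic}$ need not be monomials. In dimension five and higher the theorem comes from a vanishing result valid in every rank, which gives the optimal bound.

\medskip

{\bf Theorem B (see~\ref{thm:Inner} and~\ref{exam:Sharp}).}
{\em Let $n\geq5$. Every locally free, non-resonant $\HM$-sheaf $\CE$ on $\PP^n$ satisfies $H^q(\CE(k))=0$ for $2\leq q\leq n-2$ and all $k\in\Z$. The least rank of a non-split one is $n$ if $n$ is even, and $n-1$ if $n$ is odd.}

\medskip

Our main tool is a graph on the components of $D$. Join $i$ and $j$ if $\ell_i$ and $\ell_j$ are proportional on $H_i\cap H_j$, and colour this edge by the position $c\in\{1,\ldots,r\}$ of their nonzero entry. A colouring of a set of vertices is {\em admissible} if every edge within this set has the colour of one of its endpoints, and any two vertices of equal colour are adjacent.

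\medskip

{\bf Theorem C (see~\ref{thm:Criterion}).}
{\em A non-resonant $\HM$-sheaf is locally free at a point $p$ if and only if one of finitely many explicit sums $\Theta_\nu(p)$ is nonzero. Here, $\Theta_\nu(p)$ runs over the admissible colourings of $\{i\mid p\in H_i\}$ in which each colour $c$ occurs $\nu_c$ times.}

\medskip

In particular, near a point where $\CE$ is locally free the edges of any one colour form a {\em split graph}: its vertices can be divided into a clique and an independent set. The largest minimal non-split graph is the pentagon. This accounts both for the exception on $\PP^4$ and for the absence of exceptions in higher dimension.

\medskip

{\bf Remark.} The closest precedents of Theorem A are the splitting of toric bundles of rank less than $n$ on $\PP^n$~\cite{kaneyama,klyachko}, and the uniqueness of $\HM$ among stable rank two bundles with its Chern classes~\cite{ds}. We assume neither a group action nor stability, and the Chern classes are arbitrary. The passage from cohomology to rank in Theorem B is a theorem of Mohan Kumar, Peterson and Rao~\cite{kpr}. Kernels such as~\eqref{eq:Def} are elementary transformations in the spirit of Maruyama~\cite{maruyama}. Rank two reflexive sheaves modelled on $\HM$ were built earlier from quadratic residues by Sasakura, Enta and Kagesawa~\cite{sek}.

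We do not prove Hartshorne's conjecture, and we do not treat resonant sheaves. For these the vanishing in Theorem B can fail, see Example~\ref{exam:Resonant}.

\medskip

{\em Conventions.} The ground field $\kk$ is algebraically closed of characteristic zero, $n\geq4$, and $S=\kk[z_0,\ldots,z_n]$. We write $H^q_*(\CE)=\bigoplus_kH^q(\PP^n,\CE(k))$. We fix an equation $x_i\in S$ of each $H_i$ and put $x_J=\prod_{j\in J}x_j$ for a set $J$ of indices. Since $D$ has simple normal crossings, $\bigcap_{j\in J}H_j$ is nonempty if and only if $|J|\leq n$, and it is then smooth of codimension $|J|$. We abbreviate $H_{ij}=H_i\cap H_j$.

\section{Sheaves of \texorpdfstring{$\HM$}{HM}-type}
\label{sec:HMtype}

\subsection{The Weil decoration}
By the Grothendieck-Lefschetz theorem, $S/(x_i)$ is factorial. As the $H_{ij}$ are integral complete intersections, the $x_j$ with $j\neq i$ are pairwise non-associate primes of this ring. Thus {\em coprime} in~\eqref{eq:Def} means that the entries $\ell_{ic}\in S/(x_i)$ have no common zero in codimension one on $H_i$. Individual entries may be zero.

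The sheaves~\eqref{eq:Def} admit an intrinsic description.

\begin{proposition}
\label{prop:Intrinsic}
The $\HM$-sheaves in $\CF$ are precisely the reflexive subsheaves $\CE\subseteq\CF$ of rank $r$ for which $\det\CE\to\det\CF$ has divisor $D$.
\end{proposition}

\begin{proof}
The kernel~\eqref{eq:Def} is reflexive, because the target has no associated points of codimension two or more. Moreover, $\CF/\CE$ has length one at the generic point of each $H_i$ and vanishes off $D$. Conversely, if the determinant has divisor $D$, then at the generic point of $H_i$ the map $\CF\to\CF/\CE$ is a nonzero linear form over the function field of $H_i$. Clearing denominators and common factors gives a row $\ell_i$. The resulting kernel agrees with $\CE$ in codimension one, and hence everywhere by reflexivity.
\end{proof}

\begin{remark}
Let $\WD_\CF$ be the Weil decoration of $\CF$ in the sense of~\cite{WHM}. For a nonzero rational section $v$ of $\CF$ and a prime divisor $P$, let $\bar v$ be the leading coefficient of $v$ along $P$. The Weil decoration of~\eqref{eq:Def} is
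\[
\WD_\CE(v)_P=
\begin{cases}
\WD_\CF(v)_P-1,&P=H_i\text{ and }\ell_i(\bar v)\neq0,\\
\WD_\CF(v)_P,&\text{otherwise.}
\end{cases}
\]
For $\CF=\CO(D)^2$ and $\ell_i$ proportional to $(1,-h_i)$ we obtain the sheaves of~\cite[Definition 6.2]{WHM}. In particular, \cite[Theorem 5.1]{WHM} states that $\HM\subseteq\CO_{\PP^4}(5)^2$ is given by
\begin{equation}
\label{eq:HM}
H_i=\{z_i=0\},\qquad\ell_i=(z_{i-2}z_{i+2},\,-z_{i-1}z_{i+1}),\qquad i\in\Z/5\Z.
\end{equation}
\end{remark}

\subsection{The gluing graph}
By coprimality, $\ell_i$ and $\ell_j$ restrict to nonzero vectors at the generic point of $H_{ij}$.

\begin{definition}
We call $i\neq j$ {\em glued} if these two vectors are proportional. The {\em gluing graph} $G$ has the vertices $1,\ldots,m$ and the glued pairs as edges. The sheaf $\CE$ is {\em non-resonant} if for every edge $ij$ the vector $\ell_i|_{H_{ij}}$ has exactly one nonzero entry. The position of this entry is the {\em colour} of the edge.
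\end{definition}

Non-resonance refers to a presentation~\eqref{eq:Def}, including the decomposition of $\CF$. For our theorems it suffices that one such presentation exists.

\begin{proposition}
\label{prop:General}
Let $\ell_1,\ldots,\ell_m$ be arbitrary rows as in~\eqref{eq:Def}. The rows $(\lambda_{ic}\ell_{ic})_c$ are non-resonant for all $\lambda\in(\kk^*)^{m\times r}$ outside finitely many translates of subtori of codimension one.
\end{proposition}

\begin{proof}
If the condition fails for $ij$, then there are $a\neq b$ such that on $H_{ij}$ the forms $\ell_{ia}$, $\ell_{ib}$, $\ell_{ja}$, $\ell_{jb}$ are nonzero and $\lambda_{ia}\lambda_{jb}\ell_{ia}\ell_{jb}=\lambda_{ib}\lambda_{ja}\ell_{ib}\ell_{ja}$. This leaves at most one value for the character $\lambda_{ia}\lambda_{jb}/\lambda_{ib}\lambda_{ja}$.
\end{proof}

From now on $\CE$ is non-resonant, except in Example~\ref{exam:Resonant}. Let $G_c$ be the graph consisting of all vertices and the edges of colour $c$. Let $N(i)$ and $N_c(i)$ be the sets of neighbours of $i$ in $G$ and $G_c$. If $ij$ is an edge of colour different from $c$, then $x_j$ divides $\ell_{ic}$. We can therefore write
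\begin{equation}
\label{eq:Phi}
\fbox{$\ell_{ic}=x_{N(i)\setminus N_c(i)}\cdot\varphi_{ic}$}\qquad\text{with }\varphi_{ic}\in S/(x_i)\text{ homogeneous.}
\end{equation}

\section{Local freeness}
\label{sec:LocFree}

\subsection{Admissible colourings}
\begin{definition}
Let $J$ be a set of vertices. A map $\sigma\colon J\to\{1,\ldots,r\}$ is an {\em admissible colouring} if
\begin{itemize}
\item[(A1)] every edge of colour $c$ within $J$ has an endpoint $i$ with $\sigma(i)=c$;
\item[(A2)] any two vertices $i\neq j$ with $\sigma(i)=\sigma(j)$ are adjacent in $G$.
\end{itemize}
The {\em type} of $\sigma$ is the vector $\nu\in\N^r$ with $\nu_c=|\sigma^{-1}(c)|$.
\end{definition}

Admissible colourings restrict to admissible colourings. By (A1), the edge in (A2) has the common colour of its endpoints. Hence $\sigma^{-1}(c)$ is a clique of $G_c$, and $J\setminus\sigma^{-1}(c)$ is independent in $G_c$.

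Fix a closed point $p\in D$ and let $J=J(p)=\{i\mid p\in H_i\}$. We regard forms as functions near $p$ by dehomogenising with respect to a coordinate which is nonzero at $p$. For $i\in J$ put
\[
\varphi^J_{ic}=\ell_{ic}\big/x_{(N(i)\setminus N_c(i))\cap J}.
\]
This differs from $\varphi_{ic}$ by a unit at $p$. For $\nu\in\N^r$ with $\sum\nu_c=|J|$ we define
\[
\Theta_\nu(p)=\sum_{\sigma}\varepsilon(\sigma)\prod_{i\in J}\varphi^J_{i,\sigma(i)}(p).
\]
The sum runs over the admissible colourings of $J$ of type $\nu$. The signs $\varepsilon(\sigma)=\pm1$ are those produced by the Laplace expansion~\eqref{eq:Laplace} below; they depend only on $\sigma$ and the coloured graph on $J$.

\begin{theorem}
\label{thm:Criterion}
The sheaf $\CE$ is locally free at $p$ if and only if $\Theta_\nu(p)\neq0$ for some $\nu$.
\end{theorem}

The proof views $\CF/\CE$ as a module with an endomorphism over a ring with one variable fewer. For sheaves on a thickened hyperplane this device was used by Mohan Kumar~\cite{kumar}.

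\begin{proof}
Complete the $x_j$, $j\in J$, to a coordinate system at $p$ by functions $\underline w$. Pick $j_0\in J$ and put $t=x_{j_0}$ and $s_j=t-x_j$. The completed local ring at $p$ is
\[
\widehat\CO=R[[t]],\qquad R=\kk[[\,s_j\;(j\in J\setminus\{j_0\}),\;\underline w\,]].
\]
We identify $\widehat\CO/(x_i)$ with $R$ by $t\mapsto s_i$. Then $x_j$ becomes $y_{ij}:=s_i-s_j$. The $y_{ij}$ with $i<j$ are pairwise non-associate primes of $R$.

The completed stalk $M$ of $\CF/\CE$ is a submodule of $\bigoplus_{i\in J}\widehat\CO/(x_i)=R^J$. It is a module over $\widehat\CO/(x_J)=R[t]/\prod_j(t-s_j)$, and it is spanned over $R$ by the vectors
\[
v_{c,k}=(s_i^k\,\ell_{ic})_{i\in J},\qquad1\leq c\leq r,\quad k\geq0.
\]
By the Auslander-Buchsbaum formula, $\CE_p$ is free if and only if $M$ has depth $n-1=\dim R$, that is, if and only if $M$ is free over $R$.

\smallskip

{\bf Step 1:} {\em At a height one prime $\idp$ of $R$, the module $R^J/M$ has length one if $\idp=(y_{ij})$ for an edge $ij$, and it is zero otherwise.}

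At most one $y_{ij}$ with $i<j$ lies in $\idp$. By the Chinese remainder theorem in $R_\idp[t]$, the inclusion $M_\idp\subseteq R_\idp^J$ decomposes into a summand for this pair, if it exists, and one summand for each remaining index. The entries of $\ell_i$ generate the unit ideal of $R_\idp$ by coprimality. Hence the summands of the second kind contribute nothing.

For $\idp=(y_{ij})$, multiplication by $t-s_i$ and by $t-s_j$ shows that the summand of the pair contains $y_{ij}R_\idp^2$. Modulo $y_{ij}$ the element $t$ acts as a scalar. So the summand is the preimage of the column span of the $2\times r$ matrix with rows $\ell_i$, $\ell_j$ over the fraction field of $\widehat\CO/(x_i,x_j)$. This matrix has rank one if $i$ and $j$ are glued, and rank two otherwise.

\smallskip

{\bf Step 2:} Put
\[
\Delta=\prod_{\substack{i<j\text{ in }J\\ij\text{ an edge}}}y_{ij}\qquad\text{and}\qquad\delta_\nu=\det\big(v_{c,k}\mid1\leq c\leq r,\;0\leq k<\nu_c\big).
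\]
{\em Then $M$ is free if and only if $\delta_\nu/\Delta$ is a unit of $R$ for some $\nu$.}

Suppose that $M$ is free, necessarily of rank $|J|$. Filter $M/\idm_RM$ by the $\kk[t]$-submodules generated by $v_{1,0},\ldots,v_{c,0}$, and let $\nu_c$ be the dimension of the $c$-th quotient. This quotient is cyclic, so it has the basis $v_{c,0},\ldots,v_{c,\nu_c-1}$. By Nakayama's lemma the columns of $\delta_\nu$ form a basis of $M$. Step 1 then shows that $\delta_\nu$ and $\Delta$ have the same divisor.

Conversely, if $\delta_\nu/\Delta$ is a unit, the columns of $\delta_\nu$ span a free module $M_0\subseteq M$. By Step 1 it agrees with $M$ at all height one primes. Thus $M\subseteq\bigcap_\idp(M_0)_\idp=M_0$.

\smallskip

{\bf Step 3:} Expand $\delta_\nu$ along its $r$ blocks of columns. Each minor is a multiple of a Vandermonde determinant, whence
\begin{equation}
\label{eq:Laplace}
\delta_\nu=\sum_\sigma\pm\prod_{\substack{i<j\\\sigma(i)=\sigma(j)}}y_{ij}\;\prod_{i\in J}\ell_{i,\sigma(i)}
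=\sum_\sigma\varepsilon(\sigma)\prod_{i<j}y_{ij}^{\,e_{ij}(\sigma)}\;\prod_{i\in J}\varphi^J_{i,\sigma(i)}.
\end{equation}
Here $\sigma$ runs over all maps $J\to\{1,\ldots,r\}$ of type $\nu$. Writing $[\,\cdot\,]\in\{0,1\}$ for the truth value, the exponents are
\[
e_{ij}(\sigma)=
\begin{cases}
[\sigma(i)=\sigma(j)]+[\sigma(i)\neq c]+[\sigma(j)\neq c],&ij\text{ is an edge of colour }c,\\
[\sigma(i)=\sigma(j)],&ij\text{ is not an edge.}
\end{cases}
\]
In the first case $e_{ij}(\sigma)\geq1$, with equality if and only if an endpoint has colour $c$. Hence $\Delta$ divides every product $\prod y_{ij}^{e_{ij}(\sigma)}$, and equals it precisely for admissible $\sigma$. It follows that $\delta_\nu/\Delta$ lies in $R$ and has constant term $\Theta_\nu(p)$.
\end{proof}

\subsection{Consequences}
Call an admissible colouring $\sigma$ of $J(p)$ {\em effective at $p$} if $\varphi_{i,\sigma(i)}(p)\neq0$ for all $i\in J(p)$. By Theorem~\ref{thm:Criterion}, an effective colouring is necessary for local freeness at $p$. It is sufficient if no other effective colouring has the same type.

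\begin{corollary}
\label{coro:Colour}
Let $\CE$ be locally free.
\begin{itemize}
\item[(i)] Every set $J$ of at most $n$ vertices has an admissible colouring. In particular, $G_c$ induces a split graph on $J$ for every $c$.
\item[(ii)] Suppose that $a\neq b$ lie in $N_c(i)$ and are not adjacent in $G_c$. Then every admissible colouring of a set containing $i$, $a$, $b$ gives $i$ the colour $c$, and $\varphi_{ic}$ is a nonzero constant.
\end{itemize}
\end{corollary}

\begin{proof}
(i) The set $J$ is contained in some $J(p)$.

(ii) If $\sigma(i)\neq c$, then $\sigma(a)=\sigma(b)=c$ by (A1), but $\sigma^{-1}(c)$ is a clique of $G_c$. This proves the first claim. It follows that the form $\varphi_{ic}$ has no zero on $H_i\cap H_a\cap H_b$. This projective variety has dimension $n-3\geq1$, so $\varphi_{ic}$ has degree zero.
\end{proof}

\begin{example}
For the rows~\eqref{eq:HM}, the graph $G_1$ is the pentagon with edges $\{i,i+1\}$, the graph $G_2$ is the pentagram with edges $\{i,i+2\}$, and $\varphi_{ic}=\pm1$. Four vertices form a path in $G_1$, whose only admissible colouring is $(2,1,1,2)$. A triangle has two edges of one colour $c$; exactly one admissible colouring uses $c$ just once, namely for the vertex common to these edges. For an edge of colour $c$, exactly one admissible colouring uses $c$ twice. A single vertex has one colouring of each type. This recovers the local freeness of $\HM$ without a monad.
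\end{example}

\section{Inner cohomology}
\label{sec:Inner}

\subsection{An exact sequence}
For each colour $c$ let $Z_c=\bigcup_{ij\in G_c}H_{ij}$ with its reduced structure. Put
\[
\CL=\bigoplus_i\CO_{H_i}(b_i)\qquad\text{and}\qquad\CL'=\bigoplus_ix_{N(i)}\cdot\CO_{H_i}(b_i-\deg x_{N(i)})\subseteq\CL.
\]

\begin{proposition}
\label{prop:Sequence}
If $\CE$ is locally free, then the rows $\ell_i$ induce an exact sequence
\[
0\longrightarrow\CE\longrightarrow\bigoplus_{c=1}^r\CI_{Z_c}(a_c)\longrightarrow\CL'\longrightarrow0.
\]
\end{proposition}

\begin{proof}
A local section $v=(v_1,\ldots,v_r)$ of $\CF$ maps into $\CL'$ if and only if $\ell_i(v)$ vanishes on $H_{ij}$ for all $i$ and all $j\in N(i)$. For an edge of colour $c$, non-resonance turns this into the vanishing of $v_c$ on $H_{ij}$. So the middle term is the preimage of $\CL'$. It remains to show that the image $\CM\cong\CF/\CE$ of $\CF$ in $\CL$ contains $\CL'$.

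Since $\CE$ is locally free, $\CM$ has depth at least two at every point of $D$ of codimension at least three in $\PP^n$. The same holds for $\CL$. Hence $\CL/\CM$ has no associated point of such codimension, and it suffices to check the inclusion at points of codimension at most two.

If such a point lies on a single $H_i$, then $\ell_i$ is surjective there by coprimality. Otherwise it is the generic point of some $H_{ij}$, where $\ell_i$ and $\ell_j$ are each surjective. If $i$ and $j$ are not glued, then $\CM=\CL$ at this point by Nakayama's lemma. If they are glued, the images $(x_j\ell_i(v),0)$ and $(0,x_i\ell_j(v))$ of the sections $x_jv$ and $x_iv$ generate $\CL'$.
\end{proof}

The next lemma is a case of the correspondence between chordal graphs and Cohen-Macaulay arrangements of codimension two~\cite{er,froberg}. We include a direct proof.

\begin{lemma}
\label{lem:Split}
If $G_c$ is a split graph, then $H^q_*(\CI_{Z_c})=0$ for $1\leq q\leq n-2$.
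\end{lemma}

\begin{proof}
Let $K$ be a clique of $G_c$ with independent complement. We claim that restriction to the $H_k$, $k\in K$, gives an exact sequence
\[
0\to\CO(-\deg x_K)\xrightarrow{\;x_K\;}\CI_{Z_c}\to\bigoplus_{k\in K}x_{N_c(k)}\cdot\CO_{H_k}(-\deg x_{N_c(k)})\to0.
\]
A section of $\CI_{Z_c}$ vanishes on $H_{kj}$ for $j\in N_c(k)$, so the restriction takes values in the last term. The set $K$ meets every edge of $G_c$. Hence $x_K$ vanishes on $Z_c$, and it generates the kernel. For $k\in K$ the set $N_c(k)\supseteq K\setminus\{k\}$ also meets every edge. Thus $x_{N_c(k)}$ vanishes on $Z_c$; it maps to the generator of the $k$-th summand and to zero in the others. This proves the claim. The outer terms have no cohomology in degrees $1,\ldots,n-2$ in any twist.
\end{proof}

\begin{corollary}
\label{coro:Inner}
If $\CE$ is locally free and all $G_c$ are split graphs, then $H^q_*(\CE)=0$ for $2\leq q\leq n-2$.
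\end{corollary}

\begin{proof}
In this range $H^{q-1}_*(\CL')$ and all $H^q_*(\CI_{Z_c})$ vanish.
\end{proof}

\subsection{Dimension at least five}
We use two known results.
\begin{itemize}
\item[(FH)] (F\"oldes, Hammer~\cite{fh}) A finite graph is split if and only if it has no induced subgraph which is a pair of disjoint edges, a $4$-cycle or a $5$-cycle.
\item[(KPR)] (Mohan Kumar, Peterson, Rao~\cite{kpr}) Let $\CE$ be a vector bundle on $\PP^n$, $n\geq4$, with $H^q_*(\CE)=0$ for $1<q<n-1$. Then $\CE$ splits if $n$ is even and the rank is less than $n$, or if $n$ is odd and the rank is less than $n-1$.
\end{itemize}

\begin{theorem}
\label{thm:Inner}
Let $\CE$ be a locally free, non-resonant $\HM$-sheaf of rank $r$ on $\PP^n$, $n\geq5$. Then $H^q_*(\CE)=0$ for $2\leq q\leq n-2$. If $r<2\lfloor n/2\rfloor$, in particular if $r\leq n-2$, then $\CE$ splits.
\end{theorem}

\begin{proof}
By Corollary~\ref{coro:Colour}~(i), every induced subgraph of $G_c$ on at most five vertices is split. Hence $G_c$ is split by (FH). Now apply Corollary~\ref{coro:Inner} and (KPR).
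\end{proof}

\section{The Horrocks-Mumford bundle}
\label{sec:HMBundle}
On $\PP^4$ no five components of $D$ meet, so pentagons can occur. We show that in rank two a single pentagon determines the bundle, however many other components $D$ has.

\begin{theorem}
\label{thm:P4}
Let $\CE$ be a locally free, non-resonant $\HM$-sheaf of rank two on $\PP^4$ which does not split. Then suitably scaled equations of five components of $D$ define a finite morphism $\pi\colon\PP^4\to\PP^4$, and $\CE$ is a twist of $\pi^*\HM$.
\end{theorem}

We first determine the coloured graph, and then remove the components outside the pentagon by a change of frame.

\subsection{The graph}
By Corollary~\ref{coro:Inner} and (KPR), one of $G_1$, $G_2$ is not split, say $G_1$. By Corollary~\ref{coro:Colour}~(i) and (FH), it contains an induced $5$-cycle. We label its vertices by $P=\Z/5\Z$ so that its edges are $\{i,i+1\}$.

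The vertices $i+1,\ldots,i+4$ form an induced path in $G_1$. By Corollary~\ref{coro:Colour} they have an admissible colouring, in which the two inner vertices have colour $1$. As this colour class is a clique of $G_1$, the two ends have colour $2$. Therefore all five diagonals of $P$ are edges of colour $2$.

\begin{lemma}
Every vertex $k\notin P$ is joined to all of $P$ by edges of a single colour.
\end{lemma}

\begin{proof}
For $i\in P$ let $\tau_i$ be the colour of $ki$, with $\tau_i=0$ if $ki$ is not an edge. In an admissible colouring of $\{i-1,i,i+1,k\}$, the vertex $i$ has colour $1$, and one of $i\pm1$ has colour $2$. The vertex $k$ shares its colour with one of these two. This gives the first of the implications
\[
\tau_i\neq1\;\Longrightarrow\;2\in\{\tau_{i-1},\tau_{i+1}\},\qquad
\tau_i\neq2\;\Longrightarrow\;1\in\{\tau_{i-2},\tau_{i+2}\},
\]
and the second follows by exchanging the colours.

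Suppose that $\tau$ is neither constantly $1$ nor constantly $2$. Applying the first implication twice, we find two consecutive values $2$, say $\tau_0=\tau_1=2$. Applying the second one twice, we find two values $1$ at distance two, necessarily $\tau_2=\tau_4=1$. For $i=3$ the implications now force both $\tau_3=1$ and $\tau_3=2$, a contradiction.
\end{proof}

Thus the vertices outside $P$ form a disjoint union $K=K_1\sqcup K_2$, where $K_c$ is joined to $P$ in colour $c$. Choose $a\neq b$ in $P$ which are not adjacent in $G_c$. For $k\neq k'$ in $K_c$, Corollary~\ref{coro:Colour} applied to $\{k,k',a,b\}$ shows that $kk'$ is an edge of colour $c$. So $K_c$ is a clique of $G_c$. This is the familiar shape of a pseudo-split graph, cf.~\cite{mp}.

By Corollary~\ref{coro:Colour}~(ii), $\varphi_{kc}$ is a nonzero constant for $k\in K_c$, and so are $\varphi_{i1}$ and $\varphi_{i2}$ for $i\in P$. In particular,
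\begin{equation}
\label{eq:RowsP}
\ell_i=\big(\varphi_{i1}\,x_{K_2}\,x_{i-2}x_{i+2},\;\;\varphi_{i2}\,x_{K_1}\,x_{i-1}x_{i+1}\big),\qquad i\in P.
\end{equation}
Put $d_i=\deg x_i$. Since $\deg\ell_{ic}=b_i-a_c$, we obtain
\[
d_{i-1}+d_{i+1}-d_{i-2}-d_{i+2}=(a_1-\deg x_{K_1})-(a_2-\deg x_{K_2}),\qquad i\in P.
\]
Summation over $i$ shows that the right hand side is zero. We write $e$ for the common value of $a_c-\deg x_{K_c}$. The left hand side is given by the symmetric circulant matrix $u$ with first row $(0,1,-1,-1,1)$. Its eigenvalues are $0$, which is simple, and $\pm\sqrt5$. Hence its kernel is spanned by $(1,\ldots,1)$, and the five $d_i$ have a common value $d$.

\subsection{Change of frame}
Let $F=S(a_1)\,e_1\oplus S(a_2)\,e_2$ be the graded module of $\CF$, and let $\ell_K=(\ell_k)_{k\in K}$. Consider the graded submodule
\[
\Lambda=\bigoplus_{k\in K}S\,\xi_k\;\subseteq\;\bigoplus_{k\in K}\big(S/(x_k)\big)(b_k),
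\]
where $\xi_k$ is the element $x_{N(k)\cap K}$ of the $k$-th summand.

\begin{lemma}
\label{lem:Frame}
There are homogeneous $v_1$, $v_2\in F$ with $\ell_K(v_c)=0$ and $v_c\equiv x_{K_c}e_c$ modulo $x_PF$.
\end{lemma}

\begin{proof}
Let $\{c,c'\}=\{1,2\}$. For $l\in K_{c'}$ we have $N_c(l)\subseteq K_c$ and $P\subseteq N_{c'}(l)$. Hence~\eqref{eq:Phi} reads
\begin{equation}
\label{eq:OffDiag}
\ell_{lc}=\varphi_{lc}\cdot x_P\cdot x_{N_{c'}(l)\cap K}.
\end{equation}
For $k\in K_c$ put $g_k=x_{N_c(k)\cap K}\,e_c$. We compute $\ell_l(g_k)$ for $l\in K$.
\begin{itemize}
\item For $l=k$ it equals $\varphi_{kc}\,\xi_k$.
\item For $l\in N_c(k)$, which includes all $l\in K_c\setminus\{k\}$, it is zero since $x_l$ divides $g_k$.
\item For the remaining $l$ we have $l\in K_{c'}$ and $N_c(l)\subseteq K_c\setminus\{k\}\subseteq N_c(k)$. By~\eqref{eq:OffDiag} it is a multiple of $x_P\,\xi_l$.
\end{itemize}
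Thus $\ell_K(g_k)\in\varphi_{kc}\,\xi_k+x_P\Lambda$ with $\varphi_{kc}\in\kk^*$. By the graded Nakayama lemma the $\ell_K(g_k)$, $k\in K$, generate $\Lambda$.

Next, $\ell_l(x_{K_c}e_c)$ is zero for $l\in K_c$, and a multiple of $x_P\,\xi_l$ for $l\in K_{c'}$, again by~\eqref{eq:OffDiag}. Consequently $\ell_K(x_{K_c}e_c)=x_P\,\ell_K(w_c)$ for some $w_c\in F$, which we may take homogeneous of the appropriate degree. Put $v_c=x_{K_c}e_c-x_Pw_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P4}]
The columns $v_1$, $v_2$ define a morphism $V\colon\CO(e)^2\to\CF$. Since $\ell_kV=0$ on $H_k$, the form $\det V$ is divisible by every $x_k$, $k\in K$. It has the same degree as $x_K$ and is congruent to $x_K$ modulo $x_P$. Hence $\det V=x_K$. The image of $V$ lies in the kernel of $\ell_K$, and both are reflexive subsheaves of $\CF$ with the same determinant. They therefore coincide, and $\CE$ is isomorphic to the common kernel of the rows $\ell_iV$, $i\in P$.

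By~\eqref{eq:RowsP} and Lemma~\ref{lem:Frame},
\[
\ell_iV=x_K\cdot\big(\varphi_{i1}\,x_{i-2}x_{i+2},\;\varphi_{i2}\,x_{i-1}x_{i+1}\big)\qquad\text{on }H_i,\quad i\in P.
\]
The factor $x_K$ does not affect the kernel. With $\gamma_i=-\varphi_{i2}/\varphi_{i1}\in\kk^*$ we get
\[
\CE\cong\big\{(f,g)\in\CO(e)^2\;\big|\;x_{i-2}x_{i+2}\,f\equiv\gamma_i\,x_{i-1}x_{i+1}\,g\bmod x_i\text{ for }i\in P\big\}.
\]
Rescaling the five $x_i$ and the coordinate $g$ changes $(\gamma_i)$ through a homomorphism $(\kk^*)^6\to(\kk^*)^5$. Up to sign, its exponent matrix is $u$ augmented by a column of ones, which has rank five. So the homomorphism is surjective, and we may assume $\gamma_i=1$ for all $i$.

The five forms $x_i$ have degree $d$ and no common zero. They define a finite, and hence flat, morphism $\pi\colon\PP^4\to\PP^4$. Flat pullback preserves kernels, so comparison with~\eqref{eq:HM} yields $\CE\cong(\pi^*\HM)(e-5d)$.
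\end{proof}

Theorems~\ref{thm:Inner} and~\ref{thm:P4} together prove Theorem A.

\section{Examples}
\label{sec:Examples}
The first example shows that the bound in Theorem~\ref{thm:Inner} is attained for every $n\geq5$. This completes the proof of Theorem B.

\begin{example}
\label{exam:Sharp}
Let $\CF=\CO(1)^n$ with coordinates $w_1,\ldots,w_n$, and take
\[
H_i=\{z_i=0\},\qquad\ell_i(w)=z_{i+1}w_i+z_{i-1}w_{i+1},\qquad1\leq i\leq n-1.
\]
The pair $\{i,i+1\}$ is glued with colour $i+1$, while rows with $|i-j|\geq2$ have disjoint supports. So the resulting sheaf $\CE$ is non-resonant, and $c_1(\CE)=1$. The formula $w_i=z_{i-1}v_i-z_iv_{i-1}$ embeds the twisted tangent bundle $\CT(-1)=\CO^{n+1}/\CO(-1)$ into $\CE$. Both sheaves are reflexive with the same rank and first Chern class, whence $\CE\cong\CT(-1)$. This bundle has rank $n$ and does not split.

Now let $n$ be odd. The map $w_1+w_3+\cdots+w_n\colon\CT(-1)\to\CO(1)$ comes from a symplectic form and is therefore surjective. Its kernel $\CN$ is a null correlation bundle. It has rank $n-1$ and does not split, since $H^1(\CN(-1))\neq0$. Eliminating $w_1$ presents $\CN$ as the $\HM$-sheaf in $\CO(1)^{n-1}$ with rows $\ell_2,\ldots,\ell_{n-1}$ as before and
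\[
\ell_1(w)=z_0w_2-z_2(w_3+w_5+\cdots+w_n).
\]
The pair $\{1,2\}$ is still glued with colour $2$. For $j\geq3$ the pair $\{1,j\}$ is not glued, because $\ell_j$ does not involve $w_2$. Hence $\CN$ is non-resonant.
\end{example}

The second example shows that the vanishing in Theorem~\ref{thm:Inner} needs non-resonance.

\begin{example}
\label{exam:Resonant}
Let $H_i$, $i\in\Z/(n+1)\Z$, be the coordinate hyperplanes, and let $\CM$ be the kernel of
\[
\bigoplus_i\CO_{H_i}\longrightarrow\bigoplus_i\CO_{H_i\cap H_{i+1}},\qquad(f_i)\longmapsto(f_i-f_{i+1}).
\]
Every point misses some $H_i$. Locally the cycle therefore breaks into paths, along which preimages can be chosen successively. So the map is surjective, and $\CM$ has local projective dimension at most one. Global sections give $H^1(\CM)\cong\kk$.

Choose a surjection $\CF\to\CM$ from a split bundle. Its kernel $\CE$ is locally free. Since $(1,\ldots,1)$ is a section of $\CM$, each induced map $\CF\to\CO_{H_i}$ is surjective, so $\CE$ is an $\HM$-sheaf. However, $H^2(\CE)\cong H^1(\CM)\neq0$. This example makes no claim about small rank, and it leaves open whether Theorem A holds for resonant sheaves of arbitrary rank.
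\end{example}

\end{document}
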